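\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{THEO}{Theorem}[section]
\newtheorem{CORO}[THEO]{Corollary}
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{DEFI}[THEO]{Definition}

\DeclareMathOperator{\diam}{diam}
\def\N{\mathbb{N}}
\def\LL{\mathbb{L}}
\def\CC{\mathcal{C}}
\def\bb{\mathfrak{b}}
\def\w{\omega}
\def\rto{\longrightarrow}

\title[Unions and images of Radon-Nikod\'{y}m compact spaces]{On unions and small continuous images of Radon-Nikod\'{y}m compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B22, 46B50, 54G20, 03E17}

\keywords{Radon-Nikod\'{y}m compact, weakly Radon-Nikod\'{y}m compact, bounding number, almost disjoint family}

\begin{document}

\begin{abstract}
We construct in ZFC a compact space of weight $\bb$ which is the union of two Radon-Nikod\'{y}m compact subspaces and is not even weakly Radon-Nikod\'{y}m. It is an at most two-to-one continuous image of a zero-dimensional Radon-Nikod\'{y}m compact space of the same weight. This weight is the least possible. The example answers questions of Avil\'{e}s and Koszmider and of Mart\'{i}nez-Celis and Morawski.
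\end{abstract}

\maketitle

Following I. Namioka \cite{Namioka}, a compact space is called \textbf{Radon-Nikod\'{y}m} (RN) when it embeds in $(X^\ast,w^\ast)$ for some Banach space $X$ whose dual has the Radon-Nikod\'{y}m property. Asking only that $X$ contain no copy of $\ell_1$ gives the larger class of \textbf{weakly Radon-Nikod\'{y}m} (WRN) compact spaces of E. Glasner and M. Megrelishvili \cite{GM}. Neither class is stable under continuous images. A. Avil\'{e}s and P. Koszmider \cite{AK} found a continuous image of a RN compact space which is not RN, and G. Mart\'{i}nez-Cervantes \cite{MC} modified it to obtain one which is not WRN.

These examples have weight $\mathfrak{c}$, whereas by a theorem of Avil\'{e}s \cite{Aviles} an example must have weight at least the bounding number $\bb$. Whether $\bb$ is the optimal weight is asked in \cite{AK}. The best upper bound that we know of is due to A. Mart\'{i}nez-Celis and A. Morawski \cite{MM}, who obtain a non-RN image of weight $\aleph_1$ from the guessing principle $\diamondsuit(\mathrm{non}(\mathcal{M}))$. They show that their method cannot go below $\mathrm{non}(\mathcal{M})$, the least size of a nonmeager set of reals, and they ask whether an example of weight $\aleph_1$ is consistent with $\mathrm{non}(\mathcal{M})>\aleph_1$.

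Another problem left open in \cite{AK} concerns the simplest continuous images: must a compact space be RN if it is the union of two RN compact subspaces? E. Matou\v{s}kov\'{a} and C. Stegall \cite{MS} proved that it must when the intersection of the two subspaces is metrizable, scattered or $G_\delta$.

In this paper a single ZFC example settles these three questions and strengthens the main theorem of \cite{MC}: there is a compact space of weight $\bb$ which is the union of two RN compact subspaces and is not WRN. We keep the scheme of \cite{AK}, in which points of a scattered space are replaced by Cantor sets and by intervals, and a chain of dyadic subintervals shows that the endpoints of some interval cannot be separated. The use of eventually fragmented families in this scheme comes from \cite{MC}. There are two new ingredients. An almost disjoint family built from a colouring of S. Todorcevic brings the weight down to $\bb$, and a pair of mutually singular measures on $[0,1]$ splits the space into two RN pieces.

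In the second section we check that $\bb$ is also optimal for images of WRN compact spaces, and we deduce that the closed convex hull of a RN compact set need not be WRN. We also show that a union of two RN compact spaces can be WRN without being RN.

\section{A union of two RN compact spaces which is not WRN}

Compact spaces are assumed to be Hausdorff, and $\N=\{0,1,2,\dots\}$. A set $U\subset\N^\N$ is \emph{bounded} if there is $g\in\N^\N$ such that each $\sigma\in U$ satisfies $\sigma(n)\leq g(n)$ for all but finitely many $n$. Countable unions of bounded sets are bounded. The cardinal $\bb$ is the least size of an unbounded set, so $\aleph_1\leq\bb\leq\mathfrak{c}$. This section is devoted to the following result.

\begin{THEO}
\label{main}
There exist compact spaces $\LL_0$ and $\LL_1$ of weight $\bb$ and a continuous, at most two-to-one surjection $\pi:\LL_0\rto\LL_1$ such that:
\begin{enumerate}
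\item[(i)] $\LL_0$ is zero-dimensional and RN;
\item[(ii)] $\LL_1=K_0\cup K_1$, where $K_0$ and $K_1$ are RN compact subspaces and $K_0\cap K_1$ is homeomorphic to a weakly compact subset of a Hilbert space;
\item[(iii)] $\LL_1$ is not WRN.
\end{enumerate}
\end{THEO}

Our notation is close to that of \cite{AK,MC}. We write $\Delta=2^\N$ and $T=2^{<\w}$. The length of $t\in T$ is $|t|$, and $T_{<m}=\{t\in T:|t|<m\}$. The first $m$ terms of a sequence $z$ form the sequence $z|m$. Let $q:\Delta\rto[0,1]$ be the map $q(z)=\sum_{k\in\N}z_k2^{-k-1}$, and put
$$t^0=q(t^\frown(0,0,\dots)),\qquad t^1=q(t^\frown(1,1,\dots))\qquad(t\in T).$$
Thus the intervals $[t^0,t^1]$ with $|t|=n$ are the $2^n$ consecutive dyadic subintervals of $[0,1]$ of length $2^{-n}$.

\subsection{An almost disjoint family of size $\bb$}

We need the following theorem, which holds in ZFC.

\begin{THEO}[\cite{Todorcevic}]
\label{colouring}
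For every nonempty countable set $P$ there is a function $c:[\w_1]^2\rto P$ which maps $[Y]^2$ onto $P$ for every uncountable $Y\subset\w_1$.
\end{THEO}

Put $A=\w_1\times T$ and $A_t=\w_1\times\{t\}$ for $t\in T$.

\begin{LEMM}
\label{family}
There exist a set $B$ of cardinality $\bb$, countable sets $C_x\subset A$ and functions $\psi_x:C_x\rto\N$, for $x\in B$, with the following properties:
\begin{enumerate}
\item[(1)] $C_x\cap C_y$ is finite whenever $x\neq y$.
\item[(2)] $\psi_x$ is bounded on $C_x\cap A_t$ for all $x\in B$ and $t\in T$.
\item[(3)] For every $h:A\rto\N$ there are $x\in B$ and an infinite set $N\subset\N$ such that $\{a\in C_x\cap A_t:\psi_x(a)=h(a)\}$ is infinite whenever $|t|\in N$.
\end{enumerate}
\end{LEMM}

This lemma replaces the basic spaces of \cite{AK}. That it suffices to guess $h$ on infinitely many levels of $T$ was observed in \cite{MM}. In both papers the guess is constant on each $C_x\cap A_t$, which forces $|B|\geq\mathrm{non}(\mathcal{M})$; here it is only required to be bounded. As in \cite[Section 5]{AK}, convergence to distinct reals is used to get almost disjointness. The way of cutting out the finite sets $D_x^m$ below is modelled on Todorcevic's constructions from an unbounded family \cite{TodorcevicBook}.

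\begin{proof}
Let $P$ be the countable set of all pairs $(s,p)$ such that $s\in\N^m$ and $p:T_{<m}\rto\N$ for some $m\in\N$. Take $c:[\w_1]^2\rto P$ as in Theorem \ref{colouring}. Fix pairwise distinct points $r_\alpha\in\Delta$ for $\alpha<\w_1$, injections $e_\beta:\beta\rto\N$ for $\beta<\w_1$, and an unbounded set $U\subset\N^\N$ of cardinality $\bb$. Let $B=\w_1\times U$.

Given $x=(\beta,\sigma)\in B$ and $m\in\N$, let $D_x^m$ be the set of all $\alpha<\beta$ such that
\begin{itemize}
\item the first coordinate of $c(\alpha,\beta)$ is $\sigma|m$,
\item $r_\alpha|m=r_\beta|m$,
\item $e_\beta(\alpha)\leq\sigma(m)$.
\end{itemize}
For fixed $x$, these sets are pairwise disjoint by the first condition and finite by the third. Define
$$C_x=\bigcup_{m\in\N}D_x^m\times T_{<m},\qquad \psi_x(\alpha,t)=\min\{p(t),\sigma(|t|)\},$$
where $p$ is the second coordinate of $c(\alpha,\beta)$. Property (2) is immediate.

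To prove (1), let $x=(\beta,\sigma)$ and $y=(\beta',\sigma')$ be distinct. If $\beta\neq\beta'$, choose $k$ with $r_\beta|k\neq r_{\beta'}|k$. If $\beta=\beta'$, choose $k$ with $\sigma|k\neq\sigma'|k$. In both cases $D_x^m\cap D_y^{m'}=\emptyset$ for all $m,m'\geq k$. Hence $C_x\cap C_y$ is contained in the finite set $\bigcup_{m<k}(D_x^m\cup D_y^m)\times T_{<m}$.

To prove (3), fix $h:A\rto\N$, and let $h_\alpha^m:T_{<m}\rto\N$ be given by $h^m_\alpha(t)=h(\alpha,t)$. Write $\alpha\sim_m\beta$ if $r_\alpha|m=r_\beta|m$ and $h_\alpha^m=h_\beta^m$. This equivalence relation on $\w_1$ has countably many classes. For $m\in\N$ and $w\in P$, consider
$$E_{m,w}=\{\beta<\w_1:\text{no }\alpha<\beta\text{ satisfies }\alpha\sim_m\beta\text{ and }c(\alpha,\beta)=w\}.$$
If $Y$ is the intersection of $E_{m,w}$ with a class of $\sim_m$, then $c$ omits the value $w$ on $[Y]^2$, so $Y$ is countable. Hence every $E_{m,w}$ is countable, and we can fix $\beta<\w_1$ outside all of them. For every $m\in\N$ and $s\in\N^m$ we can then choose $\alpha_s<\beta$ with
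$$\alpha_s\sim_m\beta\qquad\text{and}\qquad c(\alpha_s,\beta)=(s,h_\beta^m).$$

We claim that there is $\sigma\in U$ for which both of the following sets are infinite:
\begin{align*}
M_\sigma&=\{m\in\N:e_\beta(\alpha_{\sigma|m})\leq\sigma(m)\},\\
N_\sigma&=\{n\in\N:h(\beta,t)\leq\sigma(n)\text{ whenever }|t|=n\}.
\end{align*}
The set of all $\sigma\in\N^\N$ with $N_\sigma$ finite is bounded, as witnessed by $n\mapsto\max_{|t|=n}h(\beta,t)$. If $M_\sigma$ is finite, then $\sigma$ lies in one of the countably many sets
$$Z_s=\{\tau\in\N^\N:\tau\text{ extends }s\text{ and }\tau(m)<e_\beta(\alpha_{\tau|m})\text{ for all }m\geq|s|\},$$
where $s\in\N^{<\w}$. By induction on $m$, the set $\{\tau|m:\tau\in Z_s\}$ is finite for each $m$, so $Z_s$ is bounded. Thus the functions $\sigma$ for which $M_\sigma$ or $N_\sigma$ is finite form a bounded set. This set cannot contain $U$, which proves the claim.

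Take such a $\sigma$ and put $x=(\beta,\sigma)$ and $N=N_\sigma$. Let $|t|\in N$. For every $m\in M_\sigma$ with $m>|t|$ we have $\alpha_{\sigma|m}\in D_x^m$. So $a_m=(\alpha_{\sigma|m},t)$ belongs to $C_x\cap A_t$, and
$$\psi_x(a_m)=\min\{h(\beta,t),\sigma(|t|)\}=h(\beta,t)=h(a_m),$$
the last equality because $\alpha_{\sigma|m}\sim_m\beta$. The points $a_m$ are distinct, since the sets $D_x^m$ are disjoint.
\end{proof}

\subsection{Construction of $\LL_0$, $\LL_1$, $K_0$ and $K_1$}
\label{construction}

Fix $B$, $C_x$ and $\psi_x$ as in Lemma \ref{family}, and a sequence $(W_k)_{k\in\N}$ of nonempty proper clopen subsets of $\Delta$. For Theorem \ref{main} we will take $W_k=\{z\in\Delta:z_k=1\}$. Another choice will be made in the second section, so for now the sequence is arbitrary. Consider the disjoint unions
$$\LL_0=(A\times\Delta)\cup(B\times\Delta)\cup\{\infty\},\qquad \LL_1=(A\times\Delta)\cup(B\times[0,1])\cup\{\infty\}.$$
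We write $a+z$ for the point $(a,z)$ when $a\in A$, and $x\oplus\xi$ for the point $(x,\xi)$ when $x\in B$. The sets $a+\Delta$, the sets $x\oplus\Delta$ (in $\LL_0$) or $x\oplus[0,1]$ (in $\LL_1$), and the set $\{\infty\}$ will be called \emph{blocks}. In either space, $V_x$ denotes the union of $C_x\times\Delta$ and the block of $x$. We define the following functions:
\begin{itemize}
\item For $a\in A$ and a clopen set $W\subset\Delta$, $u_{a,W}$ is the characteristic function of $a+W$, in either space.
\item For $x\in B$, $v_x$ is the characteristic function of $V_x$, in either space.
\item For $x\in B$, the map $g_x:\LL_0\rto\Delta$ equals $(0,0,\dots)$ outside $V_x$, satisfies $g_x(x\oplus z)=z$, and for $a\in C_x\cap A_t$ is given by
$$g_x(a+z)=\begin{cases}t^\frown(0,0,\dots)&\text{if }z\notin W_{\psi_x(a)},\\ t^\frown(1,1,\dots)&\text{if }z\in W_{\psi_x(a)}.\end{cases}$$
\item For $x\in B$, the map $f_x:\LL_1\rto[0,1]$ equals $0$ outside $V_x$, satisfies $f_x(x\oplus\xi)=\xi$, and for $a\in C_x\cap A_t$ is given by
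$$f_x(a+z)=\begin{cases}t^0&\text{if }z\notin W_{\psi_x(a)},\\ t^1&\text{if }z\in W_{\psi_x(a)}.\end{cases}$$
\end{itemize}
We give $\LL_0$ the coarsest topology making all $u_{a,W}$, $v_x$ and $g_x$ continuous, and $\LL_1$ the coarsest topology making all $u_{a,W}$, $v_x$ and $f_x$ continuous. In particular, $\LL_0$ is zero-dimensional.

Define $\pi:\LL_0\rto\LL_1$ by $\pi(x\oplus z)=x\oplus q(z)$, leaving the remaining points fixed. This map is onto and at most two-to-one. It is continuous because $u_{a,W}\circ\pi=u_{a,W}$, $v_x\circ\pi=v_x$ and $f_x\circ\pi=q\circ g_x$.

\begin{LEMM}
\label{topology}
The spaces $\LL_0$ and $\LL_1$ are compact and have weight $\bb$, and every block carries its usual topology. Moreover:
\begin{enumerate}
\item[(a)] Every nonempty subset $Y$ of $\LL_0$ or $\LL_1$ has a nonempty relatively open subset contained in one block.
\item[(b)] If $(a_j)$ is a sequence of distinct points of $C_x$ and $f_x(a_j+z_j)=\xi$ for all $j$, then $a_j+z_j$ converges to $x\oplus\xi$ in $\LL_1$.
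\end{enumerate}
\end{LEMM}

\begin{proof}
In each space there are $\bb$ defining functions, they separate points, and they take values in compact metrizable spaces. So both spaces are Hausdorff and have weight at most $\bb$. Choosing one point in the block of each $x\in B$ gives a discrete subspace of size $\bb$, so the weight is exactly $\bb$. The defining functions are continuous for the usual topology of each block. Since that topology is compact, it is the subspace topology.

Let $\mathcal{U}$ be an ultrafilter on $\LL_0$. If it contains some $a+\Delta$, then it converges. Otherwise every $u_{a,W}$ tends to $0$ along $\mathcal{U}$. By (1), for $x\neq y$ the set $V_x\cap V_y$ is a finite union of blocks $a+\Delta$, so $\mathcal{U}$ contains at most one set $V_x$. If it contains none, it converges to $\infty$. If it contains $V_x$, it converges to $x\oplus\lim_{\mathcal{U}}g_x$. Therefore $\LL_0$ is compact, and so is $\LL_1=\pi(\LL_0)$.

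For (a), if $Y$ meets some $a+\Delta$, take $Y\cap(a+\Delta)$. If not, either $Y=\{\infty\}$ or some $Y\cap V_x$ is nonempty and contained in the block of $x$. For (b), the functions $v_x$ and $f_x$ are constantly $1$ and $\xi$ along the sequence, and by (1) each of the other defining functions is eventually $0$ along it. These are their values at $x\oplus\xi$.
\end{proof}

Finally, let $S_0$ be the set of all $t\in T$ with at least $|t|/2$ digits equal to $0$, and let $S_1=T\setminus S_0$. For $i\in\{0,1\}$ put
$$K_i=\bigcup_{t\in S_i}(A_t\times\Delta)\ \cup\ (B\times[0,1])\ \cup\ \{\infty\}.$$
These sets cover $\LL_1$, and they are closed because the blocks $a+\Delta$ are open. On $K_0\cap K_1=(B\times[0,1])\cup\{\infty\}$ the functions $v_x$ and $f_x$, $x\in B$, separate points, and at most two of them are nonzero at any given point. Hence they embed $K_0\cap K_1$ in a ball of $\ell_2(B\times\{0,1\})$ with the weak topology.

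\subsection{$\LL_0$, $K_0$ and $K_1$ are RN}

We denote by $\CC(X)$ the space of continuous real functions on a compact space $X$.

\begin{DEFI}
A family $F\subset\CC(X)$ is \emph{fragmented} if, for each $\varepsilon>0$, every nonempty $Y\subset X$ has a nonempty relatively open subset $O$ with $\diam f(O)<\varepsilon$ for all $f\in F$. It is \emph{eventually fragmented} if from each sequence in $F$ one can extract a subsequence whose terms form a fragmented family.
\end{DEFI}

\begin{THEO}[\cite{Namioka}]
\label{Namioka}
A compact space $X$ is RN if and only if its points are separated by a fragmented family of continuous functions from $X$ to $[0,1]$.
\end{THEO}

Let $X$ be one of the spaces $\LL_0$, $K_0$, $K_1$; each of them is a union of blocks. We call a family of continuous functions from $X$ to $[0,1]$ \emph{blockwise finite} if its members have only finitely many different restrictions to each block of $X$.

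\begin{LEMM}
\label{criterion}
Suppose that there are countably many blockwise finite families on $X$ whose union separates the points of the block of $x$, for every $x\in B$. Then $X$ is RN.
\end{LEMM}

\begin{proof}
The family $\{v_x:x\in B\}$ is blockwise finite, and so is $\{u_{a,W}:a\in A\}$ for each of the countably many clopen sets $W\subset\Delta$. These families separate points in different blocks, as well as points in the same block $a+\Delta$. Adding them to the given ones, we obtain blockwise finite families $F_j$, $j\in\N$, such that $F=\bigcup_j2^{-j}F_j$ separates the points of $X$.

By Theorem \ref{Namioka} it remains to see that $F$ is fragmented. Let $Y\subset X$ be nonempty and $\varepsilon>0$. By Lemma \ref{topology}(a) we may assume that $Y$ lies in one block. The members of the families $2^{-j}F_j$ with $2^{-j}\geq\varepsilon$ have finitely many restrictions to $Y$, so they all oscillate less than $\varepsilon$ on some nonempty relatively open subset of $Y$. The other members of $F$ oscillate less than $\varepsilon$ on all of $X$.
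\end{proof}

For $K_0$ and $K_1$ we will compose $f_x$ with the following functions.

\begin{LEMM}
\label{singular}
For each $i\in\{0,1\}$ there are continuous functions $\varphi_{i,n}:[0,1]\rto[0,1]$, $n\in\N$, which together separate the points of $[0,1]$ and satisfy
$$\varphi_{i,n}(0)=0,\qquad\varphi_{i,n}(t^0)=\varphi_{i,n}(t^1)\quad\text{whenever }t\in S_i\text{ and }|t|>n.$$
\end{LEMM}

\begin{proof}
Consider the product probability on $\Delta$ for which each digit equals $i$ with probability $1/4$, and let $\mu_i$ be its image under $q$. Then $\mu_i$ has no atoms and is positive on nondegenerate intervals. If $t\in S_i$ has length $m$, then the number $j$ of its digits equal to $i$ is at least $m/2$, and so
$$\mu_i([t^0,t^1])=\frac{3^{m-j}}{4^m}\leq\Big(\frac{\sqrt3}{4}\Big)^m.$$
Hence the sets $J_n=\bigcup\{[t^0,t^1]:t\in S_i,\ |t|>n\}$ satisfy
$$\mu_i(J_n)\leq\sum_{m>n}\Big(\frac{\sqrt3}{2}\Big)^m\rto0.$$
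Put $\varphi_{i,n}(\xi)=\mu_i([0,\xi]\setminus J_n)$. This function is continuous, vanishes at $0$, and is constant on each interval contained in $J_n$. If $\xi<\xi'$, then
$$\varphi_{i,n}(\xi')-\varphi_{i,n}(\xi)\geq\mu_i([\xi,\xi'])-\mu_i(J_n),$$
which is positive for large $n$.
\end{proof}

\begin{THEO}
\label{pieces}
For every choice of $(W_k)$, the spaces $\LL_0$, $K_0$ and $K_1$ are RN.
\end{THEO}

\begin{proof}
For $n,k\in\N$ let
$$B_{n,k}=\{x\in B:\psi_x(a)\leq k\text{ whenever }a\in C_x\cap A_t\text{ and }|t|\leq n\}.$$
By property (2), $B=\bigcup_kB_{n,k}$ for each $n$.

Fix $i\in\{0,1\}$. We check that $F_{n,k}=\{\varphi_{i,n}\circ f_x:x\in B_{n,k}\}$ is blockwise finite on $K_i$. Its members vanish at $\infty$, and on a block $y\oplus[0,1]$ each of them is either $0$ or $y\oplus\xi\mapsto\varphi_{i,n}(\xi)$. Any other block of $K_i$ is $a+\Delta$ with $a\in A_t$ and $t\in S_i$. On such a block, $\varphi_{i,n}\circ f_x$ is
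\begin{itemize}
\item $0$, if $a\notin C_x$;
\item the constant $\varphi_{i,n}(t^0)=\varphi_{i,n}(t^1)$, if $a\in C_x$ and $|t|>n$;
\item determined by the number $\psi_x(a)\in\{0,\dots,k\}$, if $a\in C_x$ and $|t|\leq n$.
\end{itemize}
So there are finitely many possibilities. By Lemma \ref{singular}, the union of the families $F_{n,k}$ separates the points of each $x\oplus[0,1]$. Thus $K_i$ is RN by Lemma \ref{criterion}.

For $\LL_0$, let $g_{x,n}:\LL_0\rto\{0,1\}$ be the coordinate of $g_x$ with index $n$, and put $G_{n,k}=\{g_{x,n}:x\in B_{n,k}\}$. On a block $y\oplus\Delta$, a member of $G_{n,k}$ is either $0$ or $y\oplus z\mapsto z_n$. On a block $a+\Delta$ with $a\in A_t$, it is constantly $0$ or $1$ if $|t|>n$, and otherwise it is $0$ or the characteristic function of $a+W_j$ for some $j\leq k$. So the families $G_{n,k}$ are blockwise finite. Their union separates the points of each $x\oplus\Delta$, and Lemma \ref{criterion} applies again.
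\end{proof}

\subsection{$\LL_1$ is not WRN}

As in \cite{MC}, we rely on the following counterpart of Theorem \ref{Namioka}.

\begin{THEO}[{\cite[Theorem 6.5]{GM}}]
\label{GM}
A compact space $X$ is WRN if and only if its points are separated by a uniformly bounded, eventually fragmented family $F\subset\CC(X)$.
\end{THEO}

The next lemma is the chain argument of \cite{AK}, adapted to property (3).

\begin{LEMM}
\label{chain}
Let $F\subset\CC(\LL_1)$. Suppose that for all $a\in A$ and $\varepsilon>0$ there is $k\in\N$ such that
\begin{equation}
\label{close}
\tag{$\ast$}
\inf\{|f(a+z)-f(a+z')|:z\notin W_k,\ z'\in W_k\}<\varepsilon\quad\text{for every }f\in F.
\end{equation}
Then there is $x\in B$ such that $f(x\oplus0)=f(x\oplus1)$ for every $f\in F$.
\end{LEMM}

\begin{proof}
For $a\in A_t$, let $h(a)$ be a number $k$ satisfying \eqref{close} with $\varepsilon=4^{-|t|}$. Take $x$ and $N$ given by property (3) for this function $h$.

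Fix $f\in F$, $n\in N$ and $t\in T$ with $|t|=n$. There are distinct points $a_j\in C_x\cap A_t$, $j\in\N$, with $\psi_x(a_j)=h(a_j)$. By the choice of $h$, we can find $z_j\notin W_{\psi_x(a_j)}$ and $z'_j\in W_{\psi_x(a_j)}$ such that
$$|f(a_j+z_j)-f(a_j+z'_j)|<4^{-n}.$$
We have $f_x(a_j+z_j)=t^0$ and $f_x(a_j+z'_j)=t^1$. By Lemma \ref{topology}(b), the two sequences converge to $x\oplus t^0$ and $x\oplus t^1$ respectively. Therefore
$$|f(x\oplus t^0)-f(x\oplus t^1)|\leq4^{-n}.$$
Adding over the $2^n$ sequences $t$ of length $n$ gives $|f(x\oplus0)-f(x\oplus1)|\leq2^{-n}$. Since $N$ is infinite, $f(x\oplus0)=f(x\oplus1)$.
\end{proof}

\begin{THEO}
\label{notWRN}
If $W_k=\{z\in\Delta:z_k=1\}$ for all $k\in\N$, then $\LL_1$ is not WRN.
\end{THEO}

\begin{proof}
By Theorem \ref{GM}, it suffices to show that every eventually fragmented family $F\subset\CC(\LL_1)$ satisfies the hypothesis of Lemma \ref{chain}. Suppose that this hypothesis fails for some $a\in A$ and $\varepsilon>0$. Then for each $k$ there is $f^{(k)}\in F$ such that
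$$|f^{(k)}(a+z)-f^{(k)}(a+z')|\geq\varepsilon\quad\text{whenever }z_k\neq z'_k.$$
A nonempty open set $O\subset\Delta$ meets both $W_k$ and its complement for all large $k$, and then $\diam f^{(k)}(a+O)\geq\varepsilon$. So the set $Y=a+\Delta$ witnesses that no subsequence of $(f^{(k)})$ is fragmented, a contradiction.
\end{proof}

Theorem \ref{main} now follows from Subsection \ref{construction} and Theorems \ref{pieces} and \ref{notWRN}.

\section{RN and WRN compact spaces of small weight}

We first recall some notions and results from \cite{MC}.

\begin{DEFI}
Let $p<p'$ be real numbers. A sequence $(f_n)$ of real functions on a set is \textbf{independent at} $(p,p')$ if, for any two disjoint finite sets $I,J\subset\N$, some point $y$ satisfies $f_n(y)<p$ for $n\in I$ and $f_n(y)>p'$ for $n\in J$. It is \textbf{independent} if this happens for some $p<p'$.

A compact space $K$ is \textbf{quasi WRN} (QWRN) if it has an embedding $K\subset[0,1]^\Gamma$ with the following property: for each $\varepsilon>0$, the set $\Gamma$ is a countable union of sets, none of which contains a sequence of coordinates that is independent on $K$ at a pair $(p,p')$ with $p'-p>\varepsilon$.
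\end{DEFI}

\begin{THEO}[{\cite[Theorems 2.2 and 2.6, Lemma 2.7]{MC}}]
\label{facts}
Let $K$ be a compact space.
\begin{enumerate}
\item[(a)] $K$ is WRN if and only if its points are separated by a family of continuous functions from $K$ to $[0,1]$ containing no independent sequence.
\item[(b)] If $K$ is a continuous image of a WRN compact space, then $K$ is QWRN.
\item[(c)] If $K$ is QWRN, then every embedding $K\subset[0,1]^\Gamma$ witnesses it.
\end{enumerate}
\end{THEO}

Avil\'{e}s \cite[Theorem 3]{Aviles} proved that a compact space of weight less than $\bb$ is RN as soon as it is a continuous image of a RN compact space. His argument carries over to the WRN setting, and we include it for completeness.

\begin{THEO}
\label{lower}
Every QWRN compact space of weight less than $\bb$ is WRN.
\end{THEO}

\begin{proof}
Let $K\subset[0,1]^\Gamma$ be QWRN with $|\Gamma|<\bb$, and regard each $\gamma\in\Gamma$ as a function on $K$. For $m\in\N$, let $\Gamma=\bigcup_n\Gamma_n^m$ be a decomposition for $\varepsilon=2^{-m}$, given by Theorem \ref{facts}(c). Choose $\sigma_\gamma\in\N^\N$ with $\gamma\in\Gamma^m_{\sigma_\gamma(m)}$ for all $m$. Since $|\Gamma|<\bb$, there are $g\in\N^\N$ and numbers $j_\gamma\in\N$ such that $\sigma_\gamma(m)\leq g(m)+j_\gamma$ for all $\gamma$ and $m$.

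The functions $2^{-j_\gamma}\gamma$ separate the points of $K$. Suppose that a sequence of them, with indices $\gamma_k$, is independent at $(p,p')$. Then $0<p<p'<2^{-j_{\gamma_k}}$, so after passing to a subsequence $j_{\gamma_k}$ has a constant value $j$. Thus $(\gamma_k)$ is independent at $(2^jp,2^jp')$. Take $m$ with $2^{-m}<2^j(p'-p)$. Every $\gamma_k$ belongs to some $\Gamma_n^m$ with $n\leq g(m)+j$, so one of these sets contains a subsequence of $(\gamma_k)$. This contradicts the choice of the decomposition. By Theorem \ref{facts}(a), $K$ is WRN.
\end{proof}

A union of two compact subspaces is a continuous image of their topological sum, and the sum of two RN (WRN) compact spaces is RN (WRN). So Theorems \ref{main}, \ref{facts}(b) and \ref{lower}, together with the theorem of Avil\'{e}s, give the optimal weight in all cases.

\begin{CORO}
\label{optimal}
In each of the following classes of compact spaces, the least weight of a member is exactly $\bb$:
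\begin{enumerate}
\item[(i)] continuous images of RN compact spaces which are not RN;
\item[(ii)] continuous images of RN compact spaces which are not WRN;
\item[(iii)] continuous images of WRN compact spaces which are not WRN.
\end{enumerate}
The same holds with ``unions of two'' in place of ``continuous images of''.
\end{CORO}

In particular, a RN compact space of weight $\aleph_1$ with a non-RN continuous image exists if and only if $\bb=\aleph_1$. Since $\bb=\aleph_1<\mathrm{non}(\mathcal{M})$ holds in the random model (see \cite{Blass}), the answer to \cite[Question 1]{MM} is affirmative.

Avil\'{e}s and Koszmider also ask in \cite{AK} for a RN compact set whose convex hull is not RN. The short argument below applies equally to the maps of \cite{AK} and \cite{MC}; what Theorem \ref{main} adds is the weight.

\begin{CORO}
There is a zero-dimensional RN weak$^\ast$-compact subset of a dual Banach space whose weak$^\ast$-closed convex hull has weight $\bb$ and is not WRN.
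\end{CORO}

\begin{proof}
In the dual of $\CC(\LL_1)\oplus\CC(\LL_0)$, consider
$$H=\{(\delta_{\pi(y)},\theta\delta_y):y\in\LL_0,\ \theta\in\{-1,1\}\}.$$
This set is homeomorphic to the sum of two copies of $\LL_0$, so it is zero-dimensional and RN. Its convex hull contains the midpoints $(\delta_{\pi(y)},0)$, which form a copy of $\LL_1$. Hence the weak$^\ast$-closed convex hull is not WRN and has weight at least $\bb$. Its weight is at most the density of $\CC(\LL_1)\oplus\CC(\LL_0)$, which is $\bb$.
\end{proof}

Our last result shows that being WRN is not enough for a union of two RN compact spaces to be RN.

\begin{THEO}
There is a WRN compact space of weight $\bb$ which is the union of two RN compact subspaces and is not RN.
\end{THEO}

\begin{proof}
Let $(W_k)$ enumerate the cylinders $\{s^\frown z:z\in\Delta\}$ with $s\in T$ and $|s|\geq1$, and consider the corresponding space $\LL_1$. By Lemma \ref{topology} and Theorem \ref{pieces}, it has weight $\bb$ and is the union of two RN compact subspaces.

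Let $F\subset\CC(\LL_1)$ be fragmented, $a\in A$ and $\varepsilon>0$. There is a nonempty open set $O\subset\Delta$ with $\diam f(a+O)<\varepsilon$ for all $f\in F$. Any $k$ such that $W_k$ is a proper subset of $O$ satisfies \eqref{close}. By Lemma \ref{chain}, $F$ does not separate points. So $\LL_1$ is not RN, by Theorem \ref{Namioka}.

Now let $G$ consist of all the functions $u_{a,W_k}$, $v_x$ and $f_x$. This family separates the points of $\LL_1$. We claim that every sequence in $G$ has a pointwise convergent subsequence. Each member of $G$ vanishes outside countably many blocks, so by a diagonal argument it is enough to find a subsequence converging on one given block. There are at most three different restrictions to $\{\infty\}$ or to a block $x\oplus[0,1]$. The restrictions to a block $a+\Delta$ have the form $a+z\mapsto\lambda+\lambda'1_{W_k}(z)$ with $\lambda,\lambda'\in[0,1]$. Two cylinders are either disjoint or nested, so by Ramsey's theorem every sequence of cylinders has a subsequence which is pairwise disjoint or monotone. The characteristic functions of such a subsequence converge pointwise. Passing to a further subsequence along which $\lambda$ and $\lambda'$ converge proves the claim.

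If $G$ contained a sequence independent at $(p,p')$, then by compactness, for each of its subsequences, there would be a point at which the even terms are at most $p$ and the odd terms are at least $p'$. This contradicts the claim. Hence $\LL_1$ is WRN by Theorem \ref{facts}(a).
\end{proof}

\end{document}
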